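\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\qq}{\mathsf q}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rc}{\check R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Lattice Supersymmetry in Higher Rank:\\ Integrable Height Models for the Kazama--Suzuki Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
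\maketitle

\begin{abstract}
\noindent
For every rank $r$ and level $k$ we construct an integrable quantum chain with an exact, length-changing $\mathcal N=2$ supersymmetry. The case $r=k=1$ is the XXZ chain of Yang and Fendley. In general, the open chain is equivalent to the lattice model of Maassarani, Nemeschansky and Warner for the $\mathbb{CP}^r$ Kazama--Suzuki coset, fused to level $k$ and supplied with boundary fields. This answers, for these models, their question of whether supersymmetry exists at finite size. We prove the Yang--Baxter and reflection equations and show that the supercharge commutes with the transfer matrix. We also determine the zero-energy states. On rings of commensurate length their number is that of the Ramond ground states of the coset, and their momenta reproduce the Ramond charges.
\end{abstract}

\section{Introduction}
In this paper we study a family of quantum chains labelled by two integers $r,k\ge1$. We put
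\[ p=r+k+1,\qquad q=e^{i\pi/p},\qquad [x]=\frac{q^x-q^{-x}}{q-q^{-1}}. \]
Each site carries the space $V=A_1\oplus\cdots\oplus A_{k+1}$. Here $A_a$ is the $a$th symmetric power of the vector representation of $SU(r)$ at level $k+1$, realised on paths of heights, with its scalar product multiplied by $[a]$. Let $m:V\ot V\to V$ be the product $A_a\ot A_b\to A_{a+b}$. The supercharge and the Hamiltonian of the open chain are
\begin{equation}\label{eq:QH}
Q^{(N)}=\sum_{i=1}^{N-1}(-1)^{i+1}m_{i,i+1},\qquad H^{(N)}=Q^{(N)\dagger}Q^{(N)}+Q^{(N+1)}Q^{(N+1)\dagger}.
\end{equation}
Because $m$ is associative, we have
\begin{equation}\label{eq:susy}
Q^{(N-1)}Q^{(N)}=0,\qquad H^{(N-1)}Q^{(N)}=Q^{(N)}H^{(N)}.
\end{equation}
For $r=k=1$ this is the lattice supersymmetry (SUSY) of the open XXZ chain at $\Delta=-\frac12$ \cite{YF}. Any associative product would give \eqref{eq:susy}. Our point is that this particular product gives an integrable model in every rank.

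There are three reasons to look for such models. Firstly, Maassarani, Nemeschansky and Warner \cite{MNW} proposed in 1992 lattice analogues of the $\mathcal N=2$ coset theories of Kazama and Suzuki \cite{KS}, and a Bethe ansatz calculation supports their identification \cite{Maa}. They suspected a hidden SUSY, but wrote that ``it is unclear whether the lattice model itself has any form of supersymmetry''. Secondly, Weston and Yang \cite{WY} computed the commutation relations of $Q^{(N)}$ with the XXZ double-row monodromy matrix, and asked for a systematic account of lattice SUSY within the quantum inverse scattering method. Finally, our value of $q$ is the combinatorial point of the $\mathfrak{sl}_{r+1}$ models of level $k$ \cite{DFZJ,ZJ}, and it is natural to ask whether SUSY accompanies that point in general.

The case $r=1$ is well developed. It consists of the $M_k$ fermion models \cite{FNS} and Hagendorf's spin-$k/2$ chains \cite{Hag}, which correspond to the $\mathcal N=2$ minimal models. The zero-energy states of the open chains were counted in \cite{HL1}, and for $k=1$ the SUSY is known to extend to the transfer matrix \cite{HF,WY,HL2}. In higher rank, Meidinger and Mitev \cite{MM} derived necessary conditions for SUSY from the $\mathfrak{gl}(n|m)$ Bethe equations and constructed supercharges for rational $\mathfrak{sl}(n|1)$ chains. We know of no earlier construction of exact supercharges for the higher-rank models of \cite{MNW}.

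Our main results are Theorems \ref{thm:int} and \ref{thm:mnw} in Section 3. The first shows that the bulk and boundary terms of $H^{(N)}$ are the derivatives of explicit solutions of the Yang--Baxter and reflection equations. The second shows that the resulting open chain is the model of \cite{MNW} for $\mathbb{CP}^r=SU(r+1)/U(r)$, at level $k$ and with diagonal boundary fields. The link between SUSY and integrability is that \emph{the product $m$ is the fusion map for sites of weight zero}. This is why $Q$ commutes with the transfer matrix (Theorem \ref{thm:comm}).

We then determine the zero-energy states. On a ring whose length is a multiple of $rp$, each of $r$ identical sectors contains exactly $\binom{r+k}{r}$ of them. They are labelled by the partitions $\mu$ that fit in an $r\times k$ rectangle, and translation by $r$ steps has eigenvalues
\begin{equation}\label{eq:charges}
(-1)^r e^{2\pi i\theta_\mu},\qquad \theta_\mu=\frac{|\mu|-rk/2}{r+k+1}.
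\end{equation}
The $\theta_\mu$ are the $U(1)$ charges of the Ramond ground states of the $\mathbb{CP}^r$ coset at level $k$, whose central charge is $3rk/p$ \cite{LVW}. All our statements concern finite lattices. We do not prove convergence to the conformal field theory.

The paper is arranged as follows. Section 2 defines the open and closed chains. Section 3 constructs the R- and K-matrices and identifies the model. Section 4 gives the commutation relations of the supercharge with the transfer and monodromy matrices. Section 5 treats the zero-energy states, and Section 6 discusses what remains open.

\section{Lattice SUSY of the Height Models}
In this section we define the models. We use the notation
\[ [x]_j=[x][x-1]\cdots[x-j+1],\qquad (x)_j=[x][x+1]\cdots[x+j-1]=(-1)^j[-x]_j, \]
together with $[j]!=(1)_j$ and $\qb{x}{j}=[x]_j/[j]!$.

Let $\Gamma$ be a finite directed graph, whose vertices we call heights, and let $X$ be the Hilbert space with the edges as orthonormal basis. Throughout, $\ot$ means concatenation, so that $X^{\ot a}$ has the paths of length $a$ as orthonormal basis. The length of a path is its \emph{degree}. We write $1$ for an empty path, and $W^\circ$ for the part of a path space $W$ in which the two end points agree.

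Suppose that $U$ is a self-adjoint operator on $X\ot X$ which preserves end points and obeys the Hecke relations
\[ U^2=[2]U,\qquad U_1U_2U_1-U_1=U_2U_1U_2-U_2 . \]
For $a<p$, let $P_a$ and $P_a^-$ be the orthogonal projectors onto the subspaces of $X^{\ot a}$ on which all $U_i$ equal $0$ and $[2]$ respectively. For $a+1<p$ they obey the standard recursions
\begin{equation}\label{eq:JW}
P_{a+1}=P_a-\frac{[a]}{[a+1]}P_aU_aP_a,\qquad P^-_{a+1}=P^-_a-\frac{[a]}{[a+1]}P^-_a([2]-U_a)P^-_a,
\end{equation}
and the mirror images of these. We set $P_a=0$ for $a\ge p$, and define $A_a=\operatorname{Im}P_a$ and $\Lambda_a=\operatorname{Im}P^-_a$. Our standing assumption is
\begin{equation}\label{eq:type}
\Lambda_{r+1}=0,\qquad A_{k+2}=0.
\end{equation}

The main example is the \emph{alcove}. Its heights are the integer vectors with $\lambda_1>\cdots>\lambda_r>\lambda_1-p$, taken modulo $(1,\dots,1)$. Its edges are $\lambda\to\lambda+e_i$. Let $|ij\rangle$ be the path from $\lambda$ with steps $e_i,e_j$. Then $U|ii\rangle=0$, and for $i\ne j$
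\[ U|ij\rangle=\frac{[d+1]}{[d]}|ij\rangle+\frac{\sqrt{[d+1][d-1]}}{|[d]|}|ji\rangle,\qquad d=\lambda_i-\lambda_j . \]
The Hecke relations and \eqref{eq:type} hold \cite{Wen,JMO}. Let $G_a$ be the matrix whose $(\lambda,\lambda')$ entry is the dimension of the part of $A_a$ running from $\lambda$ to $\lambda'$. We use the following known facts \cite{GW,Ver}.
\begin{itemize}
\item The $G_a$, and the analogous matrices for the $\Lambda_a$, are the fusion matrices of the symmetric and exterior powers in $SU(r)_{k+1}$. In particular the matrix of $\Lambda_r$ is the identity, and $J=G_{k+1}$ is a permutation matrix with $J^r=1$.
\item The $G_a$ have a common orthonormal eigenbasis. It is indexed by the sets $Z$ of $r$ distinct complex numbers with product $1$ and a common $p$th power $\zeta$. For $a\le k+1$ the eigenvalue of $G_a$ is the complete symmetric function $h_a(Z)$.
\end{itemize}
Let $Z'$ be the set of the other $k+1$ solutions of $z^p=\zeta$. Since $\prod_{Z\cup Z'}(1-z\xi)=1-\zeta\xi^p$, it follows that
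\begin{equation}\label{eq:verlinde}
G(\xi):=\sum_{a=0}^{k+1}G_a\xi^a\quad\text{has eigenvalues}\quad\prod_{z\in Z'}(1-z\xi).
\end{equation}
Further examples, with $r=2$, are the ADE diagrams of Coxeter number $k+3$, with $U$ the Temperley--Lieb generator of \cite{Pas}. Our results hold for every $\Gamma$ unless the alcove is specified.

The space $A=\bigoplus_{a=0}^{k+1}A_a$ is an associative algebra, with product $m=P_{a+b}$ on $A_a\ot A_b$. Let $V=\bigoplus_{a\ge1}A_a$, and multiply the scalar product of $A_a$ by $[a]>0$. Then $m^\dagger$ maps $A_{a+b}$ into $A_a\ot A_b$ by $[a+b]/([a][b])$ times the inclusion. The \emph{open chain} is defined on $V^{\ot N}$ by \eqref{eq:QH}.

The \emph{ring} has a fixed length $M\ge p$. Consider closed paths of length $M$, with their heights at the positions $l\in\Z_M$. A non-empty set $C\subset\Z_M$ cuts the ring into $N=|C|$ blocks, of lengths $a_1,\dots,a_N$. We place a fermion $\psi^\dagger_l$ at each cut and define
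\[ \mathcal H_M=\bigoplus_C\,(A_{a_1}\ot\cdots\ot A_{a_N})^\circ\ot|C\rangle,\qquad Q=\sum_{l\in\Z_M}m_l\,\psi_l,\qquad H=Q^\dagger Q+QQ^\dagger, \]
where $m_l$ multiplies the two blocks that meet at $l$. No block is longer than $k+1$, so $H$ has finite range. For $r=1$ this is the $M_k$ model \cite{FNS}, with the cuts as its empty sites.

The ring can also be described as a periodic chain. Replace $\Gamma$ by $\Gamma\times\Z_M$, so that each height records its position, and let $\tau$ move the last factor of $(V^{\ot N})^\circ$ to the front. Attach to $w_1\ot\cdots\ot w_N$ the fermion state $\psi^\dagger_{l_1}\cdots\psi^\dagger_{l_N}|0\rangle$, where $w_i$ starts at $l_i$. This identifies the $N$-fermion part of $\mathcal H_M$ with the degree $M$ part of $(V^{\ot N})^\circ$, taken modulo the relation $\tau=(-1)^{N-1}$. The supercharge becomes
\begin{equation}\label{eq:cyclic}
-Q=\sum_{i=1}^{N-1}(-1)^{i+1}m_{i,i+1}+(-1)^{N+1}m_{1,2}\,\tau ,
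\end{equation}
which is the differential of Connes' cyclic complex \cite{Lod}. The local form of the Hamiltonians follows as in \cite{Hag}.

\begin{proposition}\label{prop:local}
We have $H^{(N)}=g_1+g_N+\sum_{i=1}^{N-1}h_{i,i+1}$ on the open chain and $H=\sum_{i\in\Z_N}h_{i,i+1}$ on the ring, where
\begin{gather*}
h=m^\dagger m-(m\ot1)(1\ot m^\dagger)-(1\ot m)(m^\dagger\ot1)+g\ot1+1\ot g,\\
g=\tfrac12mm^\dagger,\qquad g|_{A_a}=g(a)=\sin\frac\pi p\,\sum_{j=1}^{a-1}\cot\frac{\pi j}{p}.
\end{gather*}
\end{proposition}
\begin{proof}
Each term of the anticommutator removes one cut and inserts one cut. If the new cut lies in a block not adjacent to the removed one, the two orders of these operations cancel. The remaining terms of $Q^\dagger Q$ give $m^\dagger m$. In $QQ^\dagger$ we remove either the new cut, which gives $mm^\dagger$, or one of its two neighbours, which gives the two negative terms. Finally, $[a]/([j][a-j])=\sin\frac\pi p\,\big(\cot\frac{\pi j}p+\cot\frac{\pi(a-j)}p\big)$.
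\end{proof}

\section{The R-matrix and K-matrix of the SUSY Chains}
In this section we prove integrability. We first let each site carry the whole of $A$, so that it may be empty. Factorised R-matrices of the kind we use appear in \cite{Der,KMMO,BM}, and Howe duality is used to compute R-matrices in \cite{DF}. We give a derivation that is valid for heights at a root of unity and that also yields the K-matrix.

On $A_a\ot A_b$, define operators that move $j$ edges from one site to the other:
\begin{equation}\label{eq:EF}
E^{(j)}=\qb bj\,P_{a+j}\ot P_{b-j},\qquad F^{(j)}=\qb aj\,P_{a-j}\ot P_{b+j}.
\end{equation}
We add a subscript $i$ when they act on sites $i,i+1$.

These operators come from quantum Schur--Weyl duality \cite{Jim,BLM}, in the following form. Let $\qq$ be an indeterminate and $\mathsf H$ the Hecke algebra of $S_M$ over $\Z[\qq^{\pm1}]$. For $\mathbf a=(a_1,\dots,a_N)$ with non-negative parts and sum $M$, the element $\Sigma_{\mathbf a}=\bigotimes_i[a_i]!\,P_{a_i}$, formed at generic $\qq$, belongs to $\mathsf H$. The free $\Z[\qq^{\pm1}]$-module $\cS=\bigoplus_{\mathbf a}\Sigma_{\mathbf a}\mathsf H$ carries an action of Lusztig's form of $U_\qq(\mathfrak{gl}_N)$. This action commutes with right multiplication, and the summands are its weight spaces.

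At $\qq=q$ we obtain an action on $\bigoplus_{\mathbf a}\Sigma_{\mathbf a}X^{\ot M}$. If some $a_i\ge p$, then $\Sigma_{\mathbf a}$ is self-adjoint with square zero, so it vanishes. The space is therefore the degree $M$ part of $A^{\ot N}$. Identifying $\Sigma_{\mathbf a}w$ with $(\bigotimes_iP_{a_i})w$, the divided powers act by \eqref{eq:EF}. Thus every linear identity between products of the $E_i^{(j)},F_i^{(j)}$ on $\cS$ also holds on $A^{\ot N}$.

Now give site $i$ two complex parameters $x_i,y_i$, and call $n_i=x_i-y_i$ its \emph{weight}. On a state with $(a_i,a_{i+1})=(a,b)$ define
\begin{align*}
\sE_i&=\sum_j\frac{[s]_j\,[n_{i+1}-s]_{b-j}}{[n_{i+1}]_b}\,E_i^{(j)},& s&=x_{i+1}-x_i,\\
\sF_i&=\sum_j\frac{[s']_j\,[n_i-s']_{a-j}}{[n_i]_a}\,F_i^{(j)},& s'&=y_{i+1}-y_i .
\end{align*}
The operator $\sE_i$ also exchanges $x_i$ with $x_{i+1}$, and $\sF_i$ exchanges $y_i$ with $y_{i+1}$. In a product, each factor uses the parameters left by the factors to its right.

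\begin{lemma}\label{lem:cox}
We have $\sE_1\sE_2\sE_1=\sE_2\sE_1\sE_2$, $\sF_1\sF_2\sF_1=\sF_2\sF_1\sF_2$ and $\sE_i\sF_j=\sF_j\sE_i$ for all $i,j$.
\end{lemma}
\begin{proof}
We work on $\cS$. After clearing denominators, each relation is an identity between Laurent polynomials in the $\qq^{x_i},\qq^{y_i}$. It is therefore enough to prove it for integers with $x_1\le x_2\le x_3$, $y_1\le y_2\le y_3$ and $x_1-y_3\ge M$. Afterwards we may set $\qq=q$.

Let $\mathcal P=\mathbb Q(\qq^{1/2})[z_1,\dots,z_N]$ be the module in which $E_i^{(j)}$ and $F_i^{(j)}$ act on exponents as in \eqref{eq:EF}, with the projectors omitted. Let $\bE_i,\bF_i$ act on $\mathcal P\ot\cS$ through the coproduct $Y\mapsto Y\ot K_i^{1/2}+K_i^{-1/2}\ot Y$, where $K_i$ is the Cartan generator. If $K_i$ acts on the two factors as $\qq^{\omega}$ and $\qq^{\omega'}$, then
\begin{equation}\label{eq:coprod}
\bE_i^{(s)}=\sum_j\qq^{((s-j)\omega'-j\omega)/2}\,E_i^{(s-j)}\ot E_i^{(j)},
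\end{equation}
and the same formula holds for $\bF_i^{(s)}$. Identify $\cS$ with the subspace of weight $(n_1,\dots,n_N)$ by
\begin{equation}\label{eq:gauge}
w\mapsto\qq^{\varphi}\,\prod_iz_i^{n_i-a_i}\ot w,\qquad \varphi=\tfrac12\sum_ia_i(x_i+y_i),\qquad w\in\Sigma_{\mathbf a}\mathsf H .
\end{equation}
The exponent in \eqref{eq:coprod} is $\frac12\big(s(a-b)-j(n_i-n_{i+1})\big)$. This is exactly the change in $\varphi$ when $j$ edges move to the left and $x_i,x_{i+1}$ are exchanged. The same holds for $\bF_i^{(s')}$, with the edges moving to the right and $y_i,y_{i+1}$ exchanged. Hence
\[ \bE_i^{(s)}=\sum_j\qb{n_{i+1}-b}{s-j}E_i^{(j)}=\qb{n_{i+1}}{s}\sE_i,\qquad \bF_i^{(s')}=\qb{n_i}{s'}\sF_i . \]

The Serre relations for a pair $Y_1,Y_2$ imply the Verma identity \cite[39.3.7]{Lus}
\begin{equation}\label{eq:verma}
Y_1^{\alpha}Y_2^{\alpha+\beta}Y_1^{\beta}=Y_2^{\beta}Y_1^{\alpha+\beta}Y_2^{\alpha}.
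\end{equation}
This gives the two braid relations. Next, $\bE_i$ commutes with $\bF_j$ for $i\ne j$. Finally, where $K_i=\qq^\omega$ we have
\begin{equation}\label{eq:EFcomm}
\bE_i^{(s)}\bF_i^{(s')}=\sum_{l\ge0}\qb{\omega+s-s'}{l}\bF_i^{(s'-l)}\bE_i^{(s-l)} .
\end{equation}
In our case $\omega+s-s'=n_i-n_{i+1}+s-s'=0$, so only $l=0$ survives. Each relation therefore holds up to a scalar that does not depend on $M$. For $M=0$ all the operators equal $1$, so the scalar is $1$.
\end{proof}

Put $\sR_i=\sF_i\sE_i=\sE_i\sF_i$. This operator exchanges the parameters of two sites. Lemma \ref{lem:cox} gives at once
\begin{equation}\label{eq:braid}
\sR_1\sR_2\sR_1=\sR_2\sR_1\sR_2,\qquad \sE_1\sR_2\sR_1=\sR_2\sR_1\sE_2 .
\end{equation}
On $A_a\ot A_b$ the two factorisations read
\begin{align}
\sR&=\sum_{j,j'}\frac{[s']_{j'}[n_2]_{a'}}{[x_2-y_1]_c}\,\frac{[s]_j[x_1-y_2]_d}{[n_2]_b}\,F^{(j')}E^{(j)}\label{eq:R1}\\
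&=\sum_{j,j'}\frac{[s]_{j'}[n_1]_{b'}}{[x_2-y_1]_d}\,\frac{[s']_j[x_1-y_2]_c}{[n_1]_a}\,E^{(j')}F^{(j)}.\label{eq:R2}
\end{align}
In each line $(c,d)$ are the degrees of the two sites after the first operator has acted, and $(a',b')$ are the final degrees. The two lines are mirror images of each other, so every identity below also holds with left and right exchanged.

Suppose that $x_2-y_1\notin\Z$. By \eqref{eq:R1} the poles of $\sR$ lie in $\{n_2\in\Z\}$, and by \eqref{eq:R2} they lie in $\{n_1\in\Z\}$. A meromorphic function cannot have poles only in codimension two, so \emph{$\sR$ is holomorphic for $x_2-y_1\notin\Z$}. Putting $b=0$ in \eqref{eq:R1} and $a=0$ in \eqref{eq:R2}, we also find
\begin{equation}\label{eq:unit}
\sR(w\ot1)=1\ot w\quad\text{if }n_2=0,\qquad \sR(1\ot w)=w\ot1\quad\text{if }n_1=0 .
\end{equation}

If $x_i=y_{i+1}$, only the term $j=b$ of $\sE_i$ survives. In that case $\sE_i(w\ot w')=m(w\ot w')\ot1$, and the new weights are $n_i+n_{i+1}$ and $0$. Together with \eqref{eq:unit}, the second relation in \eqref{eq:braid} becomes the \emph{fusion relation}
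\begin{equation}\label{eq:fusion}
(m\ot1)\,\sR_2\sR_1=\sR\,(1\ot m)\qquad\text{for }x_2=y_3,
\end{equation}
where the merged site has parameters $(x_3,y_2)$.

We turn to the boundary. Suppose that the first site has weight $n$ and centre $(x_1+y_1)/2=\alpha$. Let $\sK$ multiply its states of degree $a$ by $[n-\alpha]_a/[n+\alpha]_a$ and change its centre to $-\alpha$.

\begin{lemma}\label{lem:RE}
On two sites of equal weight, $\sR\sK\sR\sK=\sK\sR\sK\sR$.
\end{lemma}
\begin{proof}
Let the initial centres be $\beta$ and $\alpha$, in this order. As before, we may work on $\mathcal P\ot\cS$ with integers $0\le\beta\le\alpha$ and $n$ large and even, and we may ignore scalars independent of $M$. Define
\[ e=\partial\ot\qq^{-a_1/2},\qquad f=z_1\ot\qq^{-a_1/2},\qquad\text{where }\partial z_1^l=[l]z_1^{l-1}. \]
These are the coproducts of the generators of an extra node to the left of site $1$, when those generators act as zero on $\cS$. (The extra variable $z_0$ contributes only scalars.) Hence the pairs $(e,\bE)$ and $(f,\bF)$ obey the Serre relations, and so they obey \eqref{eq:verma}. A direct check gives $[e,\bF]=[f,\bE]=0$. The pair $(e,f)$ also obeys \eqref{eq:verma}: apart from a common power of $\qq$, both sides multiply $z_1^l$ by $[l+\alpha]_{\alpha+\beta}$.

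The operator $f^\alpha e^{2\alpha}f^\alpha=e^\alpha f^{2\alpha}e^\alpha$ has eigenvalue $\qq^{-2\alpha a_1}[n-a_1+\alpha]_{2\alpha}$. The power of $\qq$ is the change in the factor $\qq^\varphi$ of \eqref{eq:gauge}, so this operator is proportional to $\sK$. Put $\delta=\alpha-\beta$ and $\sigma=\alpha+\beta$. Applying \eqref{eq:verma} to the bracket in each line, we obtain
\begin{align*}
\sR\sK\sR\sK&\propto\bF^\delta\bE^\delta\cdot f^\alpha e^{2\alpha}f^\alpha\cdot\bE^\sigma\bF^\sigma\cdot e^\beta f^{2\beta}e^\beta\\
&=\bF^\delta f^\alpha\,(\bE^\delta e^{2\alpha}\bE^\sigma)\,f^\alpha e^\beta\bF^\sigma f^{2\beta}e^\beta\\
&=\bF^\delta f^\alpha e^\sigma\bE^{2\alpha}\,(e^\delta f^\alpha e^\beta)\,\bF^\sigma f^{2\beta}e^\beta\\
&=\bF^\delta f^\alpha e^\sigma\bE^{2\alpha}f^\beta e^\alpha\,(f^\delta\bF^\sigma f^{2\beta})\,e^\beta\\
&=\bF^\delta\,(f^\alpha e^\sigma f^\beta)\,\bE^{2\alpha}\bF^{2\beta}\,e^\alpha f^\sigma e^\beta\,\bF^\delta\\
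&=\bF^\delta\,e^\beta f^\sigma e^\alpha\,\bE^{2\alpha}\bF^{2\beta}\,e^\alpha f^\sigma e^\beta\,\bF^\delta .
\end{align*}
The middle pair acts where $K_1=\qq^{-2\delta}$, so its two factors commute by \eqref{eq:EFcomm}. The last word therefore equals its own reverse. The rules used in the calculation are invariant under reversal, and the reverse of the first word represents $\sK\sR\sK\sR$.
\end{proof}

We now specialise to weight zero. Let $\cR(n,u)$ denote $\sR$ with $(x_1,y_1)=(u+n,u)$ and $(x_2,y_2)=(0,0)$, and put $\cR(u)=\cR(0,u)$. Let $\cK(u)=(-u)_a/(u)_a$ denote $\sK$ with $n=0$ and $\alpha=-u$.

Call a tensor \emph{degenerate} if one of its sites is empty. By \eqref{eq:unit}, $\cR(u)$ preserves the span of the degenerate tensors, and so it induces an operator on the quotient $V\ot V$. We call this operator $-\Rc(u)$. Similarly we write $-K(u)$ for the restriction of $\cK(u)$ to $V$. The limit $n_1,n_2\to0$ of \eqref{eq:R1} gives
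\begin{equation}\label{eq:RK}
\Rc(u)=\sum_{j,j'}\frac{[a'-1]!}{[b-1]!}\,(u)_j(u)_{j'}\,\frac{(1-u)_{d-1}}{(1+u)_{c-1}}\,F^{(j')}E^{(j)},\qquad K(u)=\frac{(1-u)_{a-1}}{(1+u)_{a-1}} .
\end{equation}
The sum is restricted to $a',b'\ge1$ and $c\le k+1$, and $(1-u)_{-1}$ means $1/[-u]$. For $r=k=1$ this is the six-vertex R-matrix, with weights $[1-u]$, $[u]$ and $1$, divided by $[1+u]$.

\begin{theorem}\label{thm:int}
The operators \eqref{eq:RK} obey the Yang--Baxter and reflection equations
\begin{align*}
\Rc_1(u)\Rc_2(u+v)\Rc_1(v)&=\Rc_2(v)\Rc_1(u+v)\Rc_2(u),\\
\Rc(u-v)K_i(u)\Rc(u+v)K_i(v)&=K_i(v)\Rc(u+v)K_i(u)\Rc(u-v),\qquad i=1,2 .
\end{align*}
They generate the supersymmetric Hamiltonian: with $\kappa=\pi/(p\sin\frac\pi p)$,
\[ \Rc(u)=1-\kappa u\,h+O(u^2),\qquad K(u)=1-2\kappa u\,g+O(u^2). \]
\end{theorem}
\begin{proof}
By \eqref{eq:braid} and Lemma \ref{lem:RE}, the equations hold for $\cR$ and $\cK$, and they pass to the quotient. The case $i=2$ is the mirror image of the case $i=1$.

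For the expansion we use
\[ (1\pm u)_{a-1}=[a-1]!\,\big(1\pm\kappa u\,g(a)+O(u^2)\big),\qquad (u)_j=\kappa u\,[j-1]!+O(u^2)\quad(j\ge1). \]
The first of these gives the formula for $K$. In $\Rc$, four kinds of term contribute up to order $u$.
\begin{enumerate}
\item The term $j=j'=0$ gives $1-\kappa u\,(g(a)+g(b))$.
\item The terms with $j'=0$ and $0<j<b$ give
\[ \kappa u\,\frac{[j-1]![b-j-1]!}{[b-1]!}\,E^{(j)}=\kappa u\,\frac{[b]}{[j][b-j]}\,P_{a+j}\ot P_{b-j}. \]
Their sum is $\kappa u\,(m\ot1)(1\ot m^\dagger)$.
\item In the same way, the terms with $j=0$ and $0<j'<a$ give $\kappa u\,(1\ot m)(m^\dagger\ot1)$.
\item The terms with $j=b$ have $d=0$ and $j'=b'\ge1$. They occur only if $a+b\le k+1$. Since $(u)_b(1-u)_{-1}=-[b-1]!+O(u)$, they give
\[ -\kappa u\,\frac{[a'-1]![b'-1]!}{[a+b-1]!}\,F^{(b')}E^{(b)}=-\kappa u\,\frac{[a+b]}{[a'][b']}\,P_{a+b}. \]
Their sum is $-\kappa u\,m^\dagger m$.
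\end{enumerate}
All other terms have $j,j',d\ge1$ and are $O(u^2)$. The result now follows from Proposition \ref{prop:local}.
\end{proof}

Next we identify the model. Let $\Gamma$ be the alcove, and let $\sR^{(n)}(u)$ denote $\sR$ with $(x_1,y_1)=(u+n,u)$ and $(x_2,y_2)=(n,0)$. For a positive integer $n$, formulae \eqref{eq:R1} and \eqref{eq:R2} show that it preserves the subspace in which both sites have degree at most $n$. For $n=1$, the operator $[1-u]\sR^{(1)}(u)$ acts as follows:
\begin{itemize}
\item on two empty sites it is $[1-u]$, and on $X\ot X$ it is $[1-u]+[u]U$;
\item on one edge and one empty site it has weight $1$ for staying and $-[u]$ for exchanging.
\end{itemize}
This is the $U_q(\widehat{\mathfrak{sl}}_{r+1})$ R-matrix, conjugated and truncated with respect to $U_q(\mathfrak{sl}_r)$ as in \cite[Section 3]{MNW}. By \eqref{eq:fusion} and its mirror image, $\sR^{(k)}$ is its $k$-fold fusion. The level $k$ model of \cite{MNW} for $\mathbb{CP}^r$ therefore has site space $V'=A_0\oplus\cdots\oplus A_k$ and R-matrix $\sR^{(k)}$.

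\begin{theorem}\label{thm:mnw}
Let $\Gamma$ be the alcove. For each $N$ there is an isomorphism $V'^{\ot N}\to V^{\ot N}$ which replaces every degree $a_i$ by $k+1-a_i$, and which carries
\[ \frac{(1-u)_k}{(1+u)_k}\,\sR_i^{(k)}(u)\quad\text{to}\quad\Rc_i(u)\qquad\text{for all $i$ and $u$.} \]
Hence the open chain generated by $\sR^{(k)}$, with boundary fields $g(k+1-a_1)$ and $g(k+1-a_N)$, is equivalent to the supersymmetric chain \eqref{eq:QH}.
\end{theorem}
\begin{proof}
Write $\bar a=k+1-a$. The numbers $z$ in \eqref{eq:verlinde} have modulus one, so $G_a=JG_{\bar a}^{T}$. All these matrices commute and $J$ is a permutation matrix. Thus $\bigotimes_iA_{a_i}$ and $\bigotimes_iA_{\bar a_i}$ have the same dimension.

It follows that the $U_q(\mathfrak{gl}_N)$-module $A^{\ot N}$ has the same weight multiplicities as its twist by $E_i^{(j)}\leftrightarrow F_i^{(j)}$, $a_i\to\bar a_i$. Both modules are semisimple, because $F_i^{(j)}$ is the adjoint of $E_i^{(j)}$ when the path scalar product of $A_a$ is multiplied by $[a]!>0$. Simple modules are determined by their highest weights. So there is an automorphism of $A^{\ot N}$ that sends $a_i$ to $\bar a_i$ and interchanges $E_i^{(j)}$ with $F_i^{(j)}$. It maps $V'^{\ot N}$ onto $V^{\ot N}$.

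Now insert
\[ [k]_a=\frac{[k]!}{[\bar a-1]!},\qquad [k\pm u]_c=\frac{(1\pm u)_k}{(1\pm u)_{\bar c-1}} \]
into \eqref{eq:R1}. The automorphism carries $\frac{(1-u)_k}{(1+u)_k}\sR^{(k)}(u)$ to
\[ \sum_{j,j'}(-1)^{j+j'}\,\frac{[\bar b-1]!}{[\bar a'-1]!}\,(u)_j(u)_{j'}\,\frac{(1-u)_{\bar c-1}}{(1+u)_{\bar d-1}}\,E^{(j')}F^{(j)} . \]
Conjugation by $\prod_i(-1)^{i\bar a_i}[\bar a_i-1]!$ removes the sign and replaces the ratio of factorials by $[\bar b'-1]!/[\bar a-1]!$. The result is the mirror image of \eqref{eq:RK}, which is the expression for $\Rc(u)$ obtained from \eqref{eq:R2}.
\end{proof}

\section{The Action of SUSY Operators on the Transfer Matrix}
In this section we show that the SUSY extends to the commuting family of transfer matrices. At weight zero, the condition $x_2=y_3$ in \eqref{eq:fusion} holds for two identical sites, and the merged site is of the same kind again. We therefore have
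\begin{equation}\label{eq:pitch}
(m\ot1)\,\cR_2(n,u)\,\cR_1(n,u)=\cR(n,u)\,(1\ot m).
\end{equation}

For an operator $Y:W\ot W'\to W'\ot W$, let $\tr_WY$ be the operator on $W'^\circ$ with matrix elements $\sum_e\langle w'\ot e|Y|e\ot w\rangle$. Here $e$ runs over an orthonormal basis of $W$ whose vectors have definite end points. The row transfer matrix of our height model is
\[ t(u)=(-1)^{N-1}\tr_V\big(\Rc_N(u)\cdots\Rc_1(u)\big). \]
It commutes with $\tau$ and preserves the degree, so it acts on the ring $\mathcal H_M$.

For the open chain we use Sklyanin's double-row monodromy matrix \cite{Skl},
\[ \cU^{(N)}=\cR_N(u)\cdots\cR_1(u)\,\cK_1(u)\,\cR_1(u)\cdots\cR_N(u), \]
which acts on $A^{\ot N}\ot A$ with the auxiliary site last. Let $\overline{\cU}^{(N)}$ be the operator it induces on $V^{\ot N}\ot V$. Let $\varepsilon_i$ project site $i$ onto $A_0$ and then delete it.

\begin{theorem}\label{thm:comm}
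On the ring we have
\[ [t(u),t(v)]=0,\qquad t(u)=1-\kappa uH+O(u^2),\qquad Q\,t(u)=t(u)\,Q . \]
On the open chain with $N\ge2$ we have, modulo degenerate tensors,
\begin{equation}\label{eq:open}
Q^{(N)}\,\overline{\cU}^{(N)}-\overline{\cU}^{(N-1)}Q^{(N)}=(-1)^{N+1}\varepsilon_N\,\cU^{(N)}\qquad\text{on }V^{\ot N}\ot V .
\end{equation}
\end{theorem}
\begin{proof}
The first relation follows in the usual way from the Yang--Baxter equation, since $\Rc(u-v)$ is generically invertible. The second follows from Theorem \ref{thm:int} and $t(0)=(-1)^{N-1}\tau=1$.

For the third, consider the operator
\[ T(n,u)=\tr_A\big(\cR_N(n,u)\cdots\cR_1(n,u)\big)\qquad\text{on }(A^{\ot N})^\circ . \]
It commutes with $\tau$, and by \eqref{eq:pitch} with each $m_{i,i+1}$. Hence it commutes with the differential \eqref{eq:cyclic}. By \eqref{eq:unit} it preserves the span of the degenerate tensors. Modulo the relation $\tau=(-1)^{N-1}$ the differential also preserves this span, because the two terms next to an empty site cancel. So $T(n,u)$ induces an operator on $\mathcal H_M$ that commutes with $Q$.

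For $n=0$, an empty auxiliary site stays empty by \eqref{eq:unit}. The trace therefore splits into a contribution from $A_0$ and one from the quotient $V$:
\begin{equation}\label{eq:T0}
T(0,u)=1-t(u)\qquad\text{on }\mathcal H_M .
\end{equation}
This proves the third relation.

On the open chain, \eqref{eq:pitch} and its mirror image show that $\cU$ commutes with each $m_{i,i+1}$. As $v\to0$, $\cK(v)$ tends to $1$ on $A_0$ and to $-1$ on $V$. The reflection equation then says that $\cR_1(u)\cK_1(u)\cR_1(u)$ commutes with the projection of the first site onto $A_0$. With \eqref{eq:unit} this gives $\varepsilon_1\cU^{(N)}=\cU^{(N-1)}\varepsilon_1$.

Now consider $\varepsilon_1-Q^{(N)}+(-1)^N\varepsilon_N$ on $A^{\ot N}$. It preserves the span of the degenerate tensors and induces $-Q^{(N)}$ on $V^{\ot N}$. Its first two terms commute with $\cU$, and $\varepsilon_N$ vanishes on $V^{\ot N}$. Equation \eqref{eq:open} follows.
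\end{proof}

Equation \eqref{eq:open} is the analogue, for all $r$ and $k$, of the main theorem of \cite{WY}. As there, the commutator reduces to a term at the end of the chain where the auxiliary line is open.

\section{The Zero-Energy States}
In this section we count the SUSY singlets. Since $H$ is the anticommutator of $Q$ and its adjoint, its kernel is isomorphic to the homology of $Q$. The algebra $A$ is known to be almost Koszul (see \cite{BBK} and \cite[Section 5.5]{Et}), and we include the short argument. For $r=2$ and $r=3$, cyclic homology of these algebras has been computed in \cite{EE} and \cite{EP}. Put $\Omega=\Lambda_r\ot A_{k+1}$, which has degree $p$.

\begin{theorem}\label{thm:open}
Write $N=s(r+1)+j$ with $0\le j\le r$. Then
\[ \operatorname{Ker}H^{(N)}\cong\Omega^{\ot s}\ot\Lambda_j, \]
compatibly with end points, and this space has degree $sp+j$. For the alcove, with the left height fixed to the trivial representation, there is exactly one zero-energy state for every $N$.
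\end{theorem}
\begin{proof}
The complex $(V^{\ot N},Q^{(N)})$ is the normalised bar complex of $A$ over the semisimple algebra $A_0$. Its homology is therefore $\operatorname{Tor}^A_N(A_0,A_0)$. Consider the complex of right $A$-modules
\begin{equation}\label{eq:koszul}
0\to\Lambda_r\ot A\to\cdots\to\Lambda_1\ot A\to A\to A_0\to0 ,
\end{equation}
whose differential is $D=1\ot P_{b+1}:\Lambda_j\ot A_b\to\Lambda_{j-1}\ot A_{b+1}$. Let $D^*$ be its adjoint for the path scalar product. On $\Lambda_j\ot A_b$, the operators $D^*D$ and $DD^*$ are the compressions of $1\ot P_{b+1}$ and $P^-_{j+1}\ot1$. If $0<j+b<p$, the terms containing $U$ cancel when we apply \eqref{eq:JW}, and we get
\[ [j][b+1]\,D^*D+[j+1][b]\,DD^*=[j][b+1]+[j+1][b]-[2][j][b]=[j+b]\neq0 . \]
So \eqref{eq:koszul} is exact in degrees below $p$. By \eqref{eq:type}, the only part of degree at least $p$ is $\Omega\subset\Lambda_r\ot A$, which is annihilated by $D$ and by $V$.

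We can therefore continue \eqref{eq:koszul} to the left by splicing in its tensor product with $\Omega$, and then repeat. The result is a projective resolution of $A_0$ whose term in position $s(r+1)+j$ is $\Omega^{\ot s}\ot\Lambda_j\ot A$. All its differentials vanish after tensoring with $A_0$ over $A$, which proves the first claim.

For the alcove, $\Omega$ has the permutation matrix $J$. The fusion product of $J^s$ with $\Lambda_j$ is a single irreducible representation, which proves the second claim.
\end{proof}

Let $\mathsf S$ be the translation of the ring by one position. For the alcove, the value of $\sum_i\lambda_i$ modulo $r$ at position $0$ is conserved by $H$. It splits $\mathcal H_M$ into $r$ sectors, which $\mathsf S$ permutes cyclically.

\begin{theorem}\label{thm:ring}
Let $M=sp$. Every zero-energy state of the ring has $s(r+1)$ fermions, and the number of such states is $(k+1)\dim(\Omega^{\ot s})^\circ$. If $\Gamma$ is the alcove and $r$ divides $s$, then each sector contains exactly $\binom{r+k}{r}$ of them, and $\mathsf S^r$ acts on these with the eigenvalues \eqref{eq:charges}.
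\end{theorem}
\begin{proof}
Filter $\mathcal H_M$ by the length $a$ of the block that contains the edge from position $0$ to position $1$. The supercharge either leaves this block alone or enlarges it. In the associated graded complex, the block has $a$ possible positions, and the rest of the ring is an open chain of degree $M-a$.

By Theorem \ref{thm:open}, this open chain has homology only if $M-a$ is congruent modulo $p$ to one of $0,\dots,r$. Since $1\le a\le k+1=p-r$, this forces $a=k+1$. The homology of the graded complex thus consists of $k+1$ copies of
\[ (A_{k+1}\ot\Omega^{\ot(s-1)}\ot\Lambda_r)^\circ\cong(\Omega^{\ot s})^\circ . \]
All of it has $1+(s-1)(r+1)+r=s(r+1)$ fermions. There can be no further differentials, and the first statement follows.

Now take the alcove, with $r\mid s$. Then $s(r+1)$ is even. States of positive energy cancel in pairs, so the trace of $\mathsf S^l$ on $\operatorname{Ker}H$ equals the trace of $(-1)^N\mathsf S^l$ on $\mathcal H_M$. Choose a basis for the states of a single block. Then $\mathsf S^l$ permutes the resulting basis of $\mathcal H_M$ up to signs.

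Put $e=\gcd(l,M)$. The basis states fixed by $\mathsf S^l$ are those of period $e$. If such a state has $N_e$ cuts per period, then $\mathsf S^l$ permutes its fermions in $N_e$ cycles, with sign $(-1)^{N-N_e}$. The trace is therefore the number $\chi_e$ of configurations of period $e$, counted with the sign $(-1)^{N_e}$. Marking the block that contains a given edge, and using \eqref{eq:verlinde}, we find
\[ \sum_{e\ge1}\chi_e\xi^e=\sum_{\nu\ge1}(-1)^\nu\tr\big(\xi G'(\xi)(G(\xi)-1)^{\nu-1}\big)=-\xi\frac{d}{d\xi}\log\det G(\xi)=\sum_{Z}\sum_{z\in Z'}\frac{z\xi}{1-z\xi}. \]
Hence $\chi_e=\sum_Z\sum_{z\in Z'}z^e$.

Each $z$ is an $M$th root of unity, because $\zeta^r=1$. The multiset of the $z$ is Galois invariant, because $\det G(\xi)$ has integer coefficients. So $\sum z^e=\sum z^l$ for every $l$, and the numbers $z$ are the eigenvalues of $\mathsf S$ on $\operatorname{Ker}H$.

Given a pair $(Z,z)$, write $Z=\{ze^{2\pi i\nu_1/p},\dots,ze^{2\pi i\nu_r/p}\}$ with $0<\nu_1<\cdots<\nu_r<p$. The only constraint is
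\[ z^r=\exp\Big(-\frac{2\pi i}{p}\sum_i\nu_i\Big), \]
which has $r$ solutions for each choice of the $\nu_i$. The numbers $\nu_i-i$ are the parts of a partition $\mu$ in the $r\times k$ rectangle, and $\sum_i\nu_i/p=\theta_\mu+r/2$. So $\mathsf S^r$ has the eigenvalues $(-1)^re^{-2\pi i\theta_\mu}$, each taken $r$ times. The $r$ sectors are isomorphic, and taking the complement of $\mu$ changes the sign of $\theta_\mu$. This completes the proof.
\end{proof}

Our last result gives the eigenvalue of the transfer matrix on the singlets. For $r=k=1$ it is the simple eigenvalue $(a+b)^N$ of the six-vertex model at the combinatorial point (see \cite{Str,HL2}), which equals $1$ in our normalisation.

\begin{theorem}\label{thm:eig}
On every ring, $t(u)$ acts as the identity on $\operatorname{Ker}H$ for all $u$.
\end{theorem}
\begin{proof}
We work on $\Gamma\times\Z_M$, and first take $n,u\notin\Z$. Choose a basis $\{e\}$ of $A$ whose vectors have definite degrees and end points. Define matrices with entries in $A$ by
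\begin{gather*}
\cR(n,u)(e\ot w)=\sum_{e'}L_{ee'}(w)\ot e',\qquad \cR(n,u)(1\ot e)=\sum_{e'}\Phi_{ee'}\ot e',\\
1\ot m(e\ot w)=\sum_{e'}L^0_{ee'}(w)\ot e' .
\end{gather*}
The entries of $L^0(w)$ lie in $A_0$. By \eqref{eq:pitch}, $L$ is an algebra homomorphism, and $T(n,u)$ is the associated trace map
\[ w_1\ot\cdots\ot w_N\mapsto\sum L_{e_1e_2}(w_1)\ot\cdots\ot L_{e_Ne_1}(w_N). \]
Applying \eqref{eq:pitch} to $1\ot e\ot w$ gives $L^0(w)\Phi=\Phi L(w)$. By \eqref{eq:R2}, the degree zero part of $\Phi$ is diagonal, with the non-zero entries $[n]_b/[-u]_b$, where $b$ is the degree of $e$. The rest of $\Phi$ is nilpotent. So $\Phi$ is invertible, and $L$ is conjugate to $L^0$.

The trace maps of conjugate homomorphisms induce the same map on cyclic homology \cite[Sections 1.2, 2.2 and 4.1]{Lod}. The trace map of $L^0$ produces only degenerate tensors. Moreover, a $Q$-closed vector of $\mathcal H_M$ is also closed in the cyclic complex of $A$, because $V$ is a subalgebra. Hence $T(n,u)$ acts as zero on the homology of $Q$.

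By continuity the same is true at $n=0$. Thus \eqref{eq:T0} shows that $1-t(u)$ maps $\operatorname{Ker}H$ into $\operatorname{Im}Q$. It also preserves $\operatorname{Ker}H$, which is orthogonal to $\operatorname{Im}Q$, so it vanishes there. Continuity in $u$ finishes the proof.
\end{proof}

\section{Discussion}
We have shown that the $\mathbb{CP}^r$ lattice models have an exact $\mathcal N=2$ SUSY at every rank and level. The same construction gives integrable supersymmetric chains on the ADE diagrams, and on any other graph that satisfies \eqref{eq:type}. It also gives an answer to the structural question raised in \cite{WY}. Fusion adds the weights of two sites. At weight zero it therefore makes the site space into an algebra, and the supercharge is the bar differential of that algebra.

Two directions seem to us the most important. The first is the scaling limit. Theorem \ref{thm:ring} recovers the number of Ramond ground states and their charges modulo one, but it says nothing about excited states. We expect the low-lying spectrum, rescaled by the length, to converge to that of the coset theory. A related problem is to find the components of the zero-energy vectors, for which Theorem \ref{thm:eig} may be a useful starting point.

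The second concerns the range of the construction. We proved the equivalence with \cite{MNW} for open chains only, and only for projective spaces. Our argument does not apply to their lattice models for the other Grassmannians, or for the other Hermitian symmetric spaces. By level--rank duality \cite{KS}, however, the $\mathbb{CP}^r$ theory at level $k$ is also the level one theory of the Grassmannian $SU(r+k)/S(U(r)\times U(k))$. Our chains are therefore supersymmetric candidates for all of these theories as well.

\end{document}
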